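\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Mll}{M_{ll}}

\begin{document}

\begin{center}
{\Large\bf Weakly coupled neutral gauge bosons\\[1ex]
beyond the invariant-mass search}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A narrow $Z'$ boson produced by radiative return is usually sought as a peak in
a measured mass, so that the limit on its coupling scales as $\sigma^{1/4}$ with
the detector resolution $\sigma$. It is shown that this scaling can be overcome.
If the beam energy spread is much smaller than $\sigma$, the optimal limit for
collinear radiation scales as $\sigma^{\zeta/4}$ with $\zeta\approx0.05$, and it
is reached with a mass built from particle directions. The effect of transverse
radiation is derived at leading-logarithmic accuracy. A second gain comes from
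the decay angle, since radiative return passes through zeros of the background
helicity amplitudes. For a $Z'$ boson with vector couplings, the luminosity
needed for a given sensitivity is lower than for the best existing search methods
by a factor 1.3--2.9 at a 250~GeV linear collider and about 1.8 at 1~TeV. At a
10~TeV muon collider the factor is 2--10 in the limit of large event numbers.
\end{abstract}

\section{Introduction}

An extra U(1) gauge group is one of the simplest extensions of the Standard
Model. Its gauge boson $Z'$ may lie near the electroweak scale, provided that the
couplings are small \cite{leike,adh}. At a lepton collider it is produced
on-shell whenever radiation lowers the collision energy to its mass. Freitas
\cite{freitas} showed that a linear collider can in this way discover a $Z'$
boson between 50~GeV and 1~TeV, away from the $Z$ pole, with a rate about a
thousand times below that of a sequential $Z'$ boson.

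This estimate has since been refined \cite{karliner,san}. For linear colliders
the most advanced projections are the full detector simulation of Berggren
\cite{berggren} and the study of \.Zarnecki \cite{zarnecki}, which includes
multi-photon emission and fits the di-muon mass spectrum. The method has also
been applied to muon colliders \cite{dasgupta,airen,cheung,asadi} and, by
Cipressi, Langhoff and Opferkuch, to muon and wakefield colliders
\cite{cipressi}. In these analyses the signal is a peak in a mass computed from
measured energies, and the detector resolution sets the size of the background.

The events contain two further pieces of information. First, one beam particle
often enters the annihilation with nearly its full energy, and then the lepton
directions alone fix the mass. Such angular reconstruction is known from beam
energy measurements \cite{opal,wilson}, and beam constraints were used in dark
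photon searches at low energies \cite{babar}. In
Refs.~\cite{zarnecki,dasgupta,cipressi} the same feature motivates a cut on the
pair momentum or rapidity, which serves to reject reducible backgrounds. Second,
the $\gamma$--$Z$ background is strongly asymmetric in the decay angle. The joint
distribution in mass and angle was recently used for the interference with heavy,
off-shell bosons \cite{zeroing}.

In this work both are applied to the irreducible background of the resonance
search. The asymptotically optimal sensitivity is derived in the collinear
approximation of Ref.~\cite{freitas}. An explicit analysis is then constructed
that retains a sizable part of it when transverse radiation is included, and the
gain from the decay angle is obtained in closed form. All numbers follow from the
formulae in the text. No simulation has been performed.

\section{Direct $Z'$ production}

Let $M$ be the $Z'$ mass and $m$ the mass of the beam leptons, and define
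\begin{equation}
x=\frac{M^2}{s},\qquad L=\ln\frac{s}{m^2}-1,\qquad \zeta=\frac{\alpha L}{\pi},
\qquad \lambda=\ln\frac{\Mll}{M},
\end{equation}
where $\Mll$ is the true mass of the final lepton pair. Near $\lambda=0$ the
continuum yields $b$ events per unit $\lambda$, and a narrow resonance yields
$N_S$ events at $\lambda=0$. To lowest order in the radiation \cite{bm},
\begin{equation}
b={\cal L}\,{\cal A}\,\sigma_0\;2\zeta\,x\,\frac{1+x^2}{1-x},\qquad
\frac{N_S}{b}=\frac{6\pi^2\,\Gamma_{Z'}\,\Br_{\rm in}\Br_{\rm out}}{M^3\sigma_0},
\qquad \sigma_0=\frac{4\pi\alpha^2 r}{3M^2}.
\label{eq:rates}
\end{equation}
Here ${\cal L}$ is the integrated luminosity, ${\cal A}$ is the acceptance, and
$r$ accounts for $Z$ exchange. The coupling is $\alpha=1/128$ in $\sigma_0$ and
$1/137$ for real photons.

The following assumptions are made. The $Z'$ width is below all resolutions. The
lepton energies, including collinear photons, have equal Gaussian relative
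errors, so that the logarithm of the measured mass is $u=\lambda+\epsilon_u$ with
an error $\epsilon_u$ of variance $\sigma^2$. Track directions, which are known
to about $10^{-4}$, are taken as exact. The continuum is flat over a few
$\sigma$, which requires $1-x\gg\sigma$. Signal and background radiate in the
same way. Their interference, which is odd in $\lambda$ and of relative size
$\alpha/\Br$, is dropped.

Suppose that signal and background have densities $n_S(X)$ and $n_B(X)$ in the
measured variables $X$. A count with weight $w(X)$ has the local significance
$\int n_Sw/(\int n_Bw^2)^{1/2}$. By the Cauchy--Schwarz inequality it is largest
for $w=n_S/n_B$, as is familiar from optimal observables \cite{optimal}. The
maximum is
\begin{equation}
Z^2=\int\dd X\,\frac{n_S^2}{n_B}\equiv\frac{N_S^2}{b}\,R .
\label{eq:R}
\end{equation}
The quantity $R$ is an inverse effective bin width, and it is additive over
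disjoint event classes. Consider a class that is defined by $\lambda$-independent
cuts with efficiency $\varepsilon$. If a mass estimator has the line shape $\psi$
in this class, normalized to $\int\psi=\varepsilon$, the background density is
$b\varepsilon$ and the class contributes
\begin{equation}
R_{\rm class}=\frac1\varepsilon\int\psi^2 .
\label{eq:class}
\end{equation}
A search in $u$ alone therefore reaches at best
\begin{equation}
R_0=\frac{1}{2\sqrt\pi\,\sigma}.
\label{eq:R0}
\end{equation}
This ideal mass fit is the reference for all gains below. Since
$Z^2\propto{\cal L}\,g^4R$ for a coupling $g$, a gain in $R$ is equivalent to the
same factor in luminosity.

\section{The beam energy as a mass constraint}
\label{sec:coll}

In this section all radiation is taken to be collinear with the beams and
unobserved. The $z$ axis points along the motion of the pair, and its light-cone
momentum is written as
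\begin{equation}
P^+=E+P_z=\sqrt s\,e^{-t}.
\end{equation}
Thus $t$ is the logarithmic energy loss of the beam moving along $+z$. The other
beam has emitted the hard photon. The pair rapidity $y$ is the mean of the two
lepton pseudorapidities, and $\Mll=P^+e^{-y}$. Hence
\begin{equation}
v\equiv\ln\frac{\sqrt s\,e^{-y}}{M}=\lambda+t
\label{eq:v}
\end{equation}
is measured by directions only. Apart from the decay angle, $u$ and $v$ exhaust
the data, since the measured transverse momentum imbalance is independent noise.

Initial-state radiation gives $t$ the density $C\,t^{\zeta-1}/\Gamma(\zeta)$ at
small $t>0$ \cite{kf}. The probability for a loss below $\delta$ is
$P(\delta)=C\delta^\zeta/\Gamma(1+\zeta)\simeq\delta^\zeta e^{3\zeta/4}$. Let
$\phi_\sigma$ denote a normalized Gaussian, and let $f$ be the loss density
folded with $\phi_{\sigma_b}$, where $\sigma_b$ is the relative energy spread of
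one beam. The signal density is $N_S\,\phi_\sigma(u)f(v)$. Integration over
$\lambda$ gives the background density $b\,h(v-u)$ with $h=f*\phi_\sigma$. The
best possible analysis therefore has
\begin{equation}
R=\int\dd u\,\dd v\;\frac{\phi_\sigma(u)^2f(v)^2}{h(v-u)} .
\label{eq:Rexact}
\end{equation}

Now take $\sigma\gg\sigma_b$. Since $f^2\sim v^{2\zeta-2}$ is integrable at large
$v$, the $v$ integral is saturated at $|v|\sim\sigma_b$, where $h(v-u)$ can be
replaced by $h(-u)$. The region $v\gtrsim\sigma$ adds a term of order $R_0$,
which is relatively suppressed by $(\sigma_b/\sigma)^{1-2\zeta}$. So
$R\simeq\Phi\int f^2$ with $\Phi=\int\dd u\,\phi_\sigma(u)^2/h(-u)$. The Fourier
transform of $f$ has the modulus $C|k|^{-\zeta}e^{-k^2\sigma_b^2/2}$, and
Parseval's identity gives
\begin{equation}
\int f^2=\frac{C^2\,\Gamma(\frac12-\zeta)}{2\pi}\,\sigma_b^{2\zeta-1}
=\frac{P(\sigma_b)^2}{2\sqrt\pi\,\sigma_b}\;
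\frac{\Gamma(1+\zeta)^2\,\Gamma(\frac12-\zeta)}{\sqrt\pi}.
\label{eq:f2}
\end{equation}

The factor $\Phi$ can be bounded from both sides. The Cauchy--Schwarz inequality
on the interval $|u|<3\sigma$ gives $\Phi\ge(0.997)^2/\int_{-3\sigma}^{3\sigma}h$.
Since $P$ is concave, the denominator is at most $P(3\sigma)$, up to a negligible
Gaussian tail. For the upper bound one writes
\begin{equation}
h(\sigma w)=\frac{C\sigma^{\zeta-1}\phi_1(w)}{\Gamma(\zeta)}
\int_0^\infty\dd\tau\,\tau^{\zeta-1}e^{-\tau^2/2}\,e^{w\tau}.
\end{equation}
By Jensen's inequality, $e^{w\tau}$ may be replaced by $e^{w\bar\tau}$ in a lower
bound on $h$, where
$\bar\tau=\sqrt2\,\Gamma(\frac{1+\zeta}2)/\Gamma(\frac\zeta2)$ is the mean of
$\tau$. The remaining integral over $w$ is Gaussian, and one obtains
\begin{equation}
\frac{0.994}{3^\zeta}\;\le\;\Phi\,P(\sigma)\;\le\;
\frac{e^{\bar\tau^2/2}}{2^{\zeta/2}\,\Gamma(1+\zeta/2)} .
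\label{eq:Phi}
\end{equation}
Together, eqs.~\eqref{eq:f2} and \eqref{eq:Phi} determine the optimum for
$\sigma\gg\sigma_b$,
\begin{equation}
\frac{R}{R_0}\simeq\kappa\,\frac{\sigma}{\sigma_b}\,
\frac{P(\sigma_b)^2}{P(\sigma)},\qquad
0.99\le\kappa\le1.09\quad\mbox{for}\quad\zeta\le0.07 .
\label{eq:opt}
\end{equation}
Thus $R\propto\sigma_b^{2\zeta-1}\sigma^{-\zeta}$, and the coupling reach depends
on the detector only as $\sigma^{\zeta/4}$. The lower bound in eq.~\eqref{eq:Phi}
is attained by requiring $|v-u|<3\sigma$ and searching for a peak in $v$. In this
limit no other analysis is better by more than 10\% in $R$.

At a linear collider, beamstrahlung adds to the loss. Each particle emits on
average $N_\gamma$ photons, whose energy fractions $\xi$ are distributed as
$\xi^{-2/3}e^{-2\xi/3\Upsilon}$ at small $\xi$ \cite{chen}. Averaging the Poisson
probability of no emission above $\delta$ over the collision time leads to
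\begin{equation}
P(\delta)\simeq\delta^\zeta e^{3\zeta/4}\,\frac{1-e^{-n}}{n},\qquad
n=N_\gamma\left[1-\frac{(2\delta/3\Upsilon)^{1/3}}{\Gamma(4/3)}\right].
\label{eq:P}
\end{equation}
A loss $t$ also moves the momentum fraction of the other beam to $xe^t$, where
the rate is larger. This lowers the share of events with small $t$ by a factor
$\Lambda\approx1+\langle t\rangle\,\dd\ln[x(1+x^2)/(1-x)]/\dd\ln x$. Without
beamstrahlung $\Lambda=1+{\cal O}(\zeta)$, and it is set to one.

The events outside the window can still be used in the ordinary search. The
window is wide compared to $\sigma$, so it hardly distorts their peak in $u$. The
total gain in the collinear approximation is then
\begin{equation}
G_{\rm coll}=1-\frac{P(3\sigma)}{\Lambda}
+\frac{\sigma}{\sigma_b}\,\frac{P(\sigma_b)^2}{\Lambda\,P(3\sigma)} .
\label{eq:Gcoll}
\end{equation}

\section{Transverse radiation}

At the per-mille level the transverse momentum of the photons cannot be ignored.
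It is convenient to describe directions by the complex numbers
$w_i=\tan(\theta_i/2)\,e^{i\varphi_i}$, in the frame where the beams collide
head-on. A massless particle has $p_T=p^+w$. With $z=p_1^+/P^+$ and
$\cos\theta^*\equiv2z-1$, the pair has
\begin{equation}
\Mll=P^+\sqrt{z(1-z)}\;|w_1-w_2|,\qquad P_T=P^+\,[zw_1+(1-z)w_2].
\end{equation}
Dividing the second relation by $P^+(w_1-w_2)$ gives
\begin{equation}
z+\frac{w_2}{w_1-w_2}=\sqrt{z(1-z)}\;\frac{P_\parallel+iP_\perp}{\Mll},
\label{eq:z}
\end{equation}
where $P_\parallel$ and $P_\perp$ are the components of $P_T$ along and across
$w_1-w_2$. The imaginary part shows that $P_\perp$ is measured by directions. The
real part suggests the estimators
\begin{equation}
\hat z=-{\rm Re}\,\frac{w_2}{w_1-w_2},\qquad
\hat M=\sqrt{s\,\hat z(1-\hat z)}\;|w_1-w_2| .
\end{equation}
Inserting $\hat z=z-\sqrt{z(1-z)}\,P_\parallel/\Mll$ yields the exact identity
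\begin{equation}
\hat M^2=\Mll^2\,e^{2t}\left[1+2\cot\theta^*\,\frac{P_\parallel}{\Mll}
-\frac{P_\parallel^2}{\Mll^2}\right].
\label{eq:Mhat}
\end{equation}
Hence $v=\ln(\hat M/M)$ generalizes eq.~\eqref{eq:v}, with an additional error
$\cot\theta^*P_\parallel/M$.

If the hard photon is seen in the direction $w_3$, one solves instead
$\sum z_iw_i=0$ and $\sum z_i=1$ for the three light-cone fractions, and sets
$\hat M=\sqrt{s\,z_1z_2}\,|w_1-w_2|$. The $z$ axis is now chosen away from the
photon, and $P^+$ includes it. In the absence of further transverse momentum
$\hat M=\Mll e^t$ holds exactly.

The events are divided into three classes:
\begin{itemize}
\item[(a)] no hard photon is seen, $|v-u|<3\sigma$, and
$|P_\perp|<\frac12\sqrt\pi K$ with $K=\sigma_bM|\tan\theta^*|$;
\item[(b)] a hard photon is seen at pseudorapidity below 2.5, and $|v-u|<3\sigma$;
\item[(c)] all others.
\end{itemize}
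The search is performed in $v$ for classes (a) and (b), and in $u$ for class (c).

From the one-photon spectrum \cite{bm}, the fraction of hard photons with
transverse momentum below $k\gg m$, and the fraction in the central detector, are
\begin{equation}
F(k)=\frac1L\left[\ln\frac{k^2}{(1-x)^2m^2}-\frac{2x}{1+x^2}\right],\qquad
F_T\ge\frac{2\times2.5-1}{L}=\frac4L .
\label{eq:F}
\end{equation}
The lower bound is used for $F_T$. The collinear photons are distributed as
$\dd^2k/(\pi Lk^2)$. Since the mean of $\ln|\sin\varphi|$ is $-\ln2$, the
fraction passing the cut on $P_\perp$ is $F_1=F(\sqrt\pi K)$.

Some of these events have a large $P_\parallel$ and miss the peak. To bound this
loss, consider the line shape $\psi$ produced by the beam spread and the hard
photon. Its overlap with $\phi_{\sigma_b}$ is $(F_1-d)/(2\sqrt\pi\sigma_b)$, where
\begin{equation}
d=\int_{|k_\perp|<\sqrt\pi K/2}\frac{\dd^2k}{\pi Lk^2}
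\left(1-e^{-k_\parallel^2/4K^2}\right)
\le\frac{K}{\sqrt\pi L}\int_{-\infty}^\infty\frac{\dd k_\parallel}{k_\parallel^2}
\left(1-e^{-k_\parallel^2/4K^2}\right)=\frac1L .
\end{equation}
The Cauchy--Schwarz inequality and eq.~\eqref{eq:class} then give the efficiency
factor
\begin{equation}
\frac{(F_1-d)^2}{F_1}\ge F_1-\frac2L=F(\sqrt\pi K/e).
\end{equation}
The mean of $\ln|\tan\theta^*|$ over the distribution $1+\cos^2\theta^*$ is 0.44,
and $\sqrt\pi\,e^{0.44-1}=1.01$. The angular average of the efficiency factor is
therefore $F(k_0)$ with $k_0=\sigma_bM$, while $F_1$ is on average below
$F(3k_0)$.

Additional photons are treated at leading-logarithmic accuracy. Those from the
beam along $+z$ are already limited by $t\lesssim\sigma_b$, which also bounds
their transverse momentum by about $k_0$. The other beam and the two final
leptons must not emit transverse momentum above $k_0$. For each of these legs,
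integrating the density $(2\alpha/\pi)(\dd\xi/\xi)(\dd k/k)$ over $k_0<k<\xi M$
gives $(\alpha/\pi)\ell^2$ with $\ell=\ln(1/\sigma_b)$. Including the
hard-collinear term, one finds the standard Sudakov factor \cite{ddt}
\begin{equation}
\Sigma=\exp\left[-\frac{3\alpha}{\pi}\Bigl(\ell^2-\frac32\ell\Bigr)\right].
\end{equation}
In class (a) the cut on $P_\perp$ removes these emissions from the background as
well, so that $\Sigma$ enters eq.~\eqref{eq:class} once. Class (b) has no such
cut, and $\Sigma$ enters twice. The loss $t$ supplies the factor
$P(\sigma_b)^2/P(3\sigma)$ as before. The sum of the three classes is
\begin{equation}
\begin{aligned}
G&=1-\varepsilon+\frac{\sigma}{\sigma_b}\,
\frac{P(\sigma_b)^2}{\Lambda\,P(3\sigma)}
\left[F(k_0)\,\Sigma+F_T\,\Sigma^2\right],\\
\varepsilon&=\frac{P(3\sigma)}{\Lambda}\left[F(3k_0)+F_T\right].
\end{aligned}
\label{eq:G}
\end{equation}
The Sudakov factor has been omitted from $\varepsilon$, which can only lower $G$.
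Changing the transverse momentum thresholds by a factor two changes the last term
of $G$ by about 20\%. This is taken as the accuracy of the result. Transverse
radiation thus costs a factor that depends logarithmically on $\sigma_b$, but the
leading proportionality of $G$ to $\sigma^{1-\zeta}$ is unchanged.

\section{Decay angle and zeros of the background}

Let $c=\cos\theta^*$ now refer to the negative lepton, measured from the negative
beam. For leptons of a different flavor than the beams, the helicity amplitudes
are
\begin{equation}
A_{ij}=1+\frac{g_ig_j\,M^2}{M^2-M_Z^2+iM^2\Gamma_Z/M_Z},\qquad
g_L=\frac{s_W^2-\frac12}{s_Wc_W},\quad g_R=\frac{s_W}{c_W},
\end{equation}
with $s_W^2=0.231$. For unpolarized beams,
\begin{equation}
\frac{\dd\sigma_0}{\dd c}=\frac{\pi\alpha^2r}{2M^2}\,(1+c^2+2ac),\qquad
r(1+a)=\frac{|A_{LL}|^2+|A_{RR}|^2}{2},\quad r(1-a)=|A_{LR}|^2 .
\end{equation}
The real part of $A_{LR}$ vanishes at $M=\sqrt2\,c_WM_Z=113$~GeV, and those of
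$A_{LL}$ and $A_{RR}$ at 77 and 80~GeV. These are the well-known extrema of the
forward-backward asymmetry. There $|a|$ is close to one, and the background
nearly disappears at one end of the angular range.

The resonance is distributed as $1+c^2+2a'c$, with $a'=0$ for vector couplings.
It does not contain the Standard Model amplitude as a factor, in contrast to an
interference signal, and so it survives at the zero. With $D=1+c^2+2ac$ one has
\begin{equation}
\frac{(1+c^2+2a'c)^2}{D}=D+4(a'-a)\,c+4(a'-a)^2\,\frac{c^2}{D}.
\end{equation}
For a uniform resolution within $|c|<c_0$, eq.~\eqref{eq:R} therefore exceeds the
angle-integrated result by the factor
\begin{equation}
W(a)=1+\frac{6\,(a-a')^2\,J}{3c_0+c_0^3},
\label{eq:W}
\end{equation}
where
\begin{equation}
J=\int_{-c_0}^{c_0}\frac{c^2\dd c}{D}
=2c_0-a\ln\frac{1+c_0^2+2ac_0}{1+c_0^2-2ac_0}
+\frac{2a^2-1}{\sqrt{1-a^2}}\arctan\frac{2c_0\sqrt{1-a^2}}{1-c_0^2}.
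\end{equation}
For $c_0=0.9$ and $a'=0$ this gives $W=5.9$ at 78~GeV, 8.7 at 113~GeV, 1.35 at
600~GeV and 1.33 for $M\gg M_Z$. Since $G$ depends on $c$ only logarithmically,
the two gains multiply. The dark photon is an unfavorable case. Its left-handed
lepton coupling also vanishes at 113~GeV, so that $a'\approx a$, and for
$M\gg M_Z$ it has $a'=0.36$ and $W=1.06$.

Close to a zero, the process $\gamma\gamma\to\mu^+\mu^-$ must be included. Its
cross-section is $\dd\sigma/\dd c=(2\pi\alpha^2/M^2)(1+c^2)/(1-c^2)$. It is
suppressed by requiring $P^+>(1-\Delta)\sqrt s$ for the muon pair, a cut of the
type used in Ref.~\cite{zarnecki}. The cut also restricts the hard photon to
$k^2<\Delta(1-x)s$, so that annihilation events pass with the efficiency
$\varepsilon_\Delta=P(\Delta)\,F(\sqrt{\Delta(1-x)s})$.

A two-photon event passes only if one beam particle transfers almost all its
energy to a photon. This has the probability $(\alpha/2\pi)L'\Delta$, where
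$L'\approx14$ if extra electrons with $p_T>0.5$~GeV are vetoed. The photon flux
from the other beam is at most $(\alpha/2\pi)L\,[1+(1-x)^2]/x$. Throughout
$|c|<c_0$ this background therefore adds at most $\gamma(1+c^2)$ to $D$, with
\begin{equation}
\gamma=\frac{4}{r\,(1-c_0^2)}\;
\frac{[1+(1-x)^2](1-x)}{x(1+x^2)}\;
\frac{\alpha L'}{2\pi}\,\frac{\Delta}{\varepsilon_\Delta}.
\end{equation}
For $a'=0$ the events passing the cut gain at least the factor
$W(a/(1+\gamma))/(1+\gamma)$. The other events can be analyzed as in the ordinary
search, to which they contribute at most $(1-\varepsilon_\Delta)R_0$. The total
gain is thus at least
\begin{equation}
W_{\min}=1+\varepsilon_\Delta
\left[\frac{1}{1+\gamma}\,W\!\left(\frac{a}{1+\gamma}\right)-1\right].
\label{eq:Wmin}
\end{equation}

Table~\ref{tab:W} lists the results for $\sqrt s=250$~GeV. The representative
values $N_\gamma=1.9$ and $\Upsilon=0.03$ give $\varepsilon_\Delta\approx0.5$ for
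$\Delta=0.01$. Beamstrahlung photons are negligible at these masses. They do
matter at 78~GeV, where no value of $W_{\min}$ is claimed. The remaining
transverse momentum smears the angle and changes $D$ near the zero by
${\cal O}(10^{-3})$, which is small compared to $\gamma(1+c^2)$ there. If poor
forward tracking restricts the analysis to $c_0=0.8$, the value of $W_{\min}$ at
113~GeV drops from 2.9 to 2.3.

\begin{table}[tb]
\centering
\begin{tabular}{|c||c|c|c|c|c|}
\hline
$M$ [GeV] & $a$ & $r$ & $\gamma$ & $W$ & $W_{\min}$\\
\hline\hline
113 & 0.997 & 2.03 & 0.021 & 8.7 & 2.9\\
125 & 0.958 & 1.58 & 0.019 & 3.9 & 2.1\\
150 & 0.849 & 1.32 & 0.011 & 2.1 & 1.5\\
200 & 0.740 & 1.20 & 0.003 & 1.6 & 1.3\\
\hline
\end{tabular}
\caption{Gain in equivalent luminosity from the decay angle for a $Z'$ boson with
vector couplings, in the $\mu^+\mu^-$ channel at $\sqrt s=250$~GeV with
$c_0=0.9$. $W$ refers to the annihilation background alone, as in
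Ref.~\cite{freitas}, while $W_{\min}$ includes the two-photon background.}
\label{tab:W}
\end{table}

\section{Comparison with existing projections}

The limits of Ref.~\cite{zarnecki} for an $L_e-L_\mu$ boson come from a fit to
the di-muon mass alone. At $\sqrt s=250$~GeV they are therefore improved by the
factors $W_{\min}$ of Tab.~\ref{tab:W}. At 113~GeV this lowers the limit on the
cross-section by a factor 1.7 and the limit on the coupling by a factor 1.3. The
beam constraint is not used at this energy, since $\sigma$ and $\sigma_b$ are
similar.

Table~\ref{tab:G} shows the gain from the beam constraint at higher energies. For
the 1~TeV linear collider, values representative of the ILC design \cite{ilc} are
taken: $\sigma_b=0.06\%$, $N_\gamma=2$ and $\Upsilon=0.2$. The mean loss
$\langle t\rangle\approx0.05$ gives $\Lambda\approx1.1$, which is rounded up to
1.15. The resolution $\sigma=0.8\%\times M/{\rm TeV}$ is scaled from the value of
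about 2~GeV quoted in Ref.~\cite{zarnecki} for the 550~GeV run. For $M=600$~GeV
one finds $G=1.3$, and $WG=1.8$ for vector couplings. Without beamstrahlung $G$
would be 2.3.

The resulting $WGR_0\approx105$ should be compared to $R_0=59$ for an ideal mass
fit and to $R\le12$ for the 50~GeV bins of Ref.~\cite{freitas}. For an
$L_e-L_\mu$ boson and 8~ab$^{-1}$, eqs.~\eqref{eq:rates} and \eqref{eq:R} give a
95\% confidence level reach of $g=4.6\times10^{-4}$, instead of
$5.3\times10^{-4}$ for the mass fit.

\begin{table}[tb]
\centering\small
\begin{tabular}{|c|c||c|c|c|c|c|c|c||c|c|}
\hline
Beams & Channel & $\sigma$ [\%] & $\sigma_b$ [\%] & $P(\sigma_b)$ & $P(3\sigma)$ &
$F(k_0)$ & $F_T$ & $\Sigma$ & $G_{\rm coll}$ & $G$\\
\hline\hline
$e^+e^-$ & $\mu\mu$ & 0.48 & 0.06 & 0.31 & 0.47 & 0.48 & 0.14 & 0.74 & 2.0 & 1.3\\
\hline
 & $ee$ & 0.7 & 0.13 & 0.74 & 0.85 & 0.38 & 0.18 & 0.79 & 3.6 & 1.9\\
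$\mu^+\mu^-$ & $\tau\tau$ & 2.8 & 0.14 & 0.74 & 0.92 & 0.39 & 0.18 & 0.79 & 12 & 5.5\\
 & $\mu\mu$ & 5 & 0.13 & 0.74 & 0.94 & 0.38 & 0.18 & 0.79 & 22 & 9.6\\
\hline
\end{tabular}
\caption{Gain in equivalent luminosity from the beam constraint, without the
factor $W$. The first row is for $M=600$~GeV at $\sqrt s=1$~TeV, the others are
for $M=5$~TeV at $\sqrt s=10$~TeV. $G_{\rm coll}$ is given by
eq.~\eqref{eq:Gcoll}, and $G$ by eq.~\eqref{eq:G}. Four-fermion backgrounds and
weak radiation are omitted in both the new and the reference analysis.}
\label{tab:G}
\end{table}

A 10~TeV muon collider has no significant beamstrahlung and an energy spread of
0.1\% \cite{muc}. Its beam divergence of about 0.6~mrad contributes
$6\times10^{-4}\,|\cot\theta^*|$ to the width of $v$, which raises $\sigma_b$ to
0.11\% on average. The larger value 0.13\% is used in order to allow for the
smearing of $P_\perp$ as well.

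The resolutions for electrons and muons are those of Ref.~\cite{cipressi}. That
analysis uses the $ee$ channel with a $\pm1\%$ mass window and a rapidity window
that keeps a fraction $P(0.01)=0.82$ of the events. In its analytic estimate this
corresponds to $R\le41$, essentially the value $R_0=40$ used here. For
$\tau$ pairs, the $\pm5\%$ window of Ref.~\cite{dasgupta} gives $R\le10$, which
is equivalent to $\sigma=2.8\%$. As in that work the $\tau$ momenta are assumed
to be reconstructed, and an angular error of order $m_\tau/M$ is added to
$\sigma_b$. In the $\mu\mu$ channel, t-channel exchange increases $b$ but does
not affect $G$. If the reference analysis uses the recoil mass for tagged photons
\cite{cheung}, with a photon energy resolution of 1\%, the last two gains in
Tab.~\ref{tab:G} become 4.8 and 6.7.

With 10~ab$^{-1}$ the muon collider has only $b\approx1500$ at $M=5$~TeV. Just a
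few background events then lie under the narrow peak, and eq.~\eqref{eq:R}
overestimates the gain. The asymptotic exclusion significance \cite{cowan} obeys
\begin{equation}
Z^2=2\int\left[n_S-n_B\ln\left(1+\frac{n_S}{n_B}\right)\right]
\ge\int\frac{n_S^2}{n_B+\frac23n_S}.
\end{equation}
Consider a Gaussian peak of width $\sigma'$ that holds a fraction $q$ of the
signal in its class. By Jensen's inequality, its contribution to $Z^2$ is reduced
by at most the factor
\begin{equation}
1+\frac{4}{3\sqrt3}\,\frac{q\,N_S}{2\sqrt\pi\,\sigma' b}.
\end{equation}
Here $q\le P(\sigma_b)/P(3\sigma)$ in classes (a) and (b), and $q=1$ for the
search in $u$. At $Z=1.645$ the limit on $N_S$ then improves from 11.1 to 9.5
events in the $ee$ channel, and from 21 to 12 events in the $\tau\tau$ channel,
before the decay angle is used.

\section{Conclusions}

The sensitivity of radiative return to a narrow $Z'$ boson is not fixed by the
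energy resolution of the detector. For collinear radiation and a narrow beam, the
optimum has been determined within 10\%. It is governed by the energy spread of a
single beam, and the exponent of the detector resolution in the coupling reach
falls from $1/4$ to $\zeta/4\approx0.015$. A mass built from directions keeps
this behavior in the presence of transverse radiation. Independently, the decay
angle gives the gain \eqref{eq:W}, which is largest at the zeros of the
$\gamma$--$Z$ helicity amplitudes.

For linear colliders the improvement over the best existing search methods is
moderate. In the examples considered it amounts to a factor 1.3--2.9 in
luminosity, or 7--30\% in the coupling. Beamstrahlung is a main obstacle to a
larger gain from the beam constraint. At a 10~TeV muon collider that constraint
is worth a factor 2--10 for large event numbers. With 10~ab$^{-1}$ it lowers the
cross-section limits in the $ee$ and $\tau\tau$ channels by factors of 1.2 and
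1.8.

These numbers rest on leading-logarithmic QED radiation, Gaussian resolutions and
an analytic model of beamstrahlung. The significances are local, and a narrower
peak increases the trials factor for a discovery. A detector simulation would be
needed to turn the gains into experimental projections. Neither method requires a
change of the machine, the detector or the run plan.

\end{document}
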